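\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pI}{{\partial\mathcal{I}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\teta}{\widetilde{\eta}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
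\renewcommand{\Im}{\operatorname{Im}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}

\title{Global Large Deviations for Heat Fluxes in Harmonic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
We prove a global large deviation principle for the vector of heat fluxes of any
controllable harmonic network coupled to Langevin reservoirs. The rate function is
given by a finite dimensional min--max formula, and a fluctuation relation holds
globally once the endpoints of the trajectory are recorded. Damak, Hammami and
Pillet conjectured a global principle whose rate function is a Legendre transform.
We show that, after a correction to its formulation, their conjecture is true for
networks with at most three reservoirs. For every larger number of reservoirs it is
false, because the rate function need not be convex.
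}

\section{Introduction}

A {\sl Fluctuation Relation} (FR) in the sense of Gallavotti and Cohen~\cite{GC} is a
symmetry of the rate function in a large deviation principle (LDP); see~\cite{CJPS}
for a recent account. When the phase space is not compact, a trajectory of duration
$t$ can start or end with an energy of order $t$ at a cost which is only exponential
in $t$. These boundary effects alter the rate function and its
symmetry~\cite{Fa,ZC,Vi}. They also destroy the steepness of the limiting cumulant
generating function, so that the Gärtner--Ellis theorem gives only a local lower bound.

For a {\sl scalar} observable this obstacle has been overcome in several settings:
quadratic forms of stationary Gaussian processes~\cite{BD,BGR}, entropy production and
its boundary perturbations in harmonic networks~\cite{JPS}, quadratic functionals of
Gauss--Markov chains~\cite{ZS}, and entropy production of non-degenerate
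diffusions~\cite{Ge}. In these results the rate function is convex, with affine tails.
Some particular vector-valued functionals of scalar Gaussian sequences are treated
in~\cite{BD,KLL}.

This paper concerns the vector of all heat fluxes of a harmonic network. The oscillators
are labelled by a finite set $\cI$ and have the Hamiltonian
$\frac12|p|^2+\frac12|\kappa q|^2$, with $\kappa$ invertible. Each oscillator in a subset
$\pI$ of cardinality $n\ge1$ feels the Langevin force
$(2\gamma_i\vartheta_i)^{1/2}\dot w_i-\gamma_ip_i$ of a reservoir with temperature
$\vartheta_i>0$ and friction $\gamma_i>0$. Up to time $t$, this reservoir supplies the heat
\[
\Phi_i(t)=\int_0^t(2\gamma_i\vartheta_i)^{1/2}p_i(s)\,\d w_i(s)
+\int_0^t\gamma_i\big(\vartheta_i-p_i(s)^2\big)\d s .
\]
The vector $\Phi(t)\in\Xi=\R^\pI$ was studied by Damak, Hammami and Pillet~\cite{DHP}.
They computed its limiting cumulant generating function and isolated a subspace
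$\cL\subset\Xi$ associated with conserved quantities. For the projection $\Pi\Phi(t)$ on
$\cL^\perp$ they stated a local LDP under a controllability condition~{\bf(C)}, and a global
one under a further spectral condition~{\bf(R)}, which fails in their examples at strong
thermal drive. They conjectured that~{\bf(C)} alone implies the global LDP, with the same
Legendre transform as rate function. We know of no later progress on this question. Our
results, which assume only~{\bf(C)}, are the following.

\begin{itemize}
\item The whole vector $\Phi(t)$, including its component along $\cL$, satisfies a global
LDP jointly with the endpoints of the trajectory. This holds in the steady state and for a
large class of other initial laws. The dynamical part of the joint rate function obeys a FR
everywhere (Theorem~\ref{thmLDP}).

\item We give a necessary and sufficient condition for the rate function to agree, at a given
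point, with the Legendre transform of the cumulant generating function
(Proposition~\ref{propRep}). It is always met by a pair of linear combinations of the fluxes,
and hence by $\Pi\Phi(t)$ when $n\le3$ (Theorem~\ref{thmConvex}).

\item These bounds are sharp. The rate function of $\Phi(t)$ can be non-convex for $n=3$, and
that of $\Pi\Phi(t)$ can be non-convex for every $n\ge4$ (Theorem~\ref{thmNonconvex}). No
Legendre transform can then be the rate function, and the conjecture fails.

\item We determine exactly where boundary effects leave the rate function of $\Pi\Phi(t)$
unchanged (Theorem~\ref{thmBulk}). This reveals that the formula of~\cite{DHP} pertains to
$\Phi(t)$ {\sl near} $\cL^\perp$ and not to its projection {\sl on} $\cL^\perp$. The two rate
functions can differ, even under~{\bf(R)}. We settle the conjecture in both readings, and the
threshold is the same.
\end{itemize}

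We build on the analysis of Riccati equations in~\cite{JPS,DHP}. The device of adjoining the
rescaled endpoint to the observable and then contracting was used by Bercu and
Richou~\cite{BR} for the scalar Ornstein--Uhlenbeck process. Maïda, Najim and
Péché~\cite{MNP} studied, for independent variables, how a few exceptional summands contribute
to a rate function, including in a non-convex case. The rank reduction behind
Theorem~\ref{thmConvex} is that of Barvinok~\cite{Ba} and Pataki~\cite{Pa}.

Section~\ref{secModel} fixes the notation and lists what we use from~\cite{DHP}. The results
are stated in Section~\ref{secResults}. Section~\ref{secExamples} describes the networks which
serve as counterexamples, and Section~\ref{secProofs} contains the proofs.

\section{The model}\label{secModel}

\subsection{Setup}

\begin{quote}
{\bf Notations and conventions.} A vector $\xi\in\Xi$ is identified with the diagonal matrix
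having the same entries. The inner product of $\Xi$ is $\langle\cdot,\cdot\rangle$, its canonical
basis is $(e_i)$, and $\one=(1,\dots,1)$, $\beta=\vartheta^{-1}$. The inner product of the phase
space $\Gamma=\R^\cI\oplus\R^\cI$ is written with a dot. For a subspace $N\subset\Gamma$,
$\Sym(N)$ is the space of symmetric operators on $\Gamma$ with range in $N$. Inequalities between
symmetric operators, and concavity of operator valued maps, are meant in the sense of quadratic
forms. A matrix is stable if its eigenvalues have negative real parts. A family $Z_t$ satisfies a
{\sl global LDP} with rate function $J$ if, for every Borel set $F$,
\[
-\inf_{\operatorname{int}F}J\le\liminf_{t\to\infty}\frac1t\log\PP[Z_t\in F]
\le\limsup_{t\to\infty}\frac1t\log\PP[Z_t\in F]\le-\inf_{\overline F}J .
\]
The rate function is {\sl good} if its sublevel sets are compact.
\end{quote}

In the variable $x=(p,\kappa q)$ the dynamics is $\d x=Ax\,\d t+Q\,\d w$, where $w$ is a standard
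Wiener process in $\Xi$, $Qe_i$ is $(2\gamma_i\vartheta_i)^{1/2}$ times the unit vector along
$p_i$, and
\[
A=\Omega-\tfrac12Q\beta Q^\ast,\qquad
\Omega=\begin{bmatrix}0&-\kappa^\ast\\ \kappa&0\end{bmatrix}.
\]
We put $B=QQ^\ast$ and let $\theta$ be the involution of $\Gamma$ which reverses the momenta. The
law of the process with initial distribution $\nu$ is $\PP_\nu$. Throughout the paper we assume
\begin{quote}
{\bf(C)} The subspaces $\Ran A^kQ$, $k\ge0$, span $\Gamma$.
\end{quote}
Then $A$ is stable, and the unique invariant law $\mu$ is the centered Gaussian with covariance
$M=\int_0^\infty\e^{sA}B\e^{sA^\ast}\d s>0$.

The subspace $\cL$ consists of those $\eta\in\Xi$ for which some symmetric operator $\teta$ on
$\Gamma$ commutes with $\Omega$ and $\theta$ and satisfies $\teta Q=Q\eta$. By~{\bf(C)}, $\teta$ is
unique. One always has $\one\in\cL$, with $\widetilde{\one}=\Id$. We write $\Pi_V$ for the
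orthogonal projection on a subspace $V\subset\Xi$, and $\Pi=\Pi_{\cL^\perp}$.

\subsection{Heat fluxes and the Riccati equation}

For $\xi\in\Xi$ set
\[
A_\xi=A+Q\xi Q^\ast,\qquad C_\xi=Q\xi(\beta-\xi)Q^\ast,\qquad
K_\xi=\begin{bmatrix}-A_\xi&B\\ C_\xi&A_\xi^\ast\end{bmatrix},
\]
and consider the equation
\begin{equation}\label{Ric}
XBX-XA_\xi-A_\xi^\ast X-C_\xi=0
\end{equation}
for a symmetric $X$. Let $\cD$ be the connected component of $0$ in the open set
$\{\xi\mid\spec(K_\xi)\cap\ii\R=\emptyset\}$, and let $\cS=\cD\cap\cL^\perp$. The facts that we take
from~\cite{DHP} are collected in the next statement; see Propositions~3.2 and~5.3 and
Section~5.2.2 there.\footnote{All references to statements of~\cite{DHP} are to the arXiv version.}

\begin{prop}[\cite{DHP}]\label{propKnown}
\begin{enumerate}[(1)]
\item The set $\cD$ is convex, invariant under $\xi\mapsto\beta-\xi$, and contains
$\cD_0=\{\xi\mid0<\xi<\beta\}$. Moreover $\cD=\cS+\cL$, and $\cS$ is bounded.
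\item For $\xi\in\overline\cD$, Eq.~\eqref{Ric} has a maximal solution $X_\xi$. It is concave on
$\overline\cD$ and real analytic on $\cD$. One has $X_0=0$, $X_\beta=\theta M^{-1}\theta$, and
$X_{\xi+\eta}=X_\xi+\teta$ for $\eta\in\cL$.
\item The function $g(\xi)=\frac12\tr(Q\xi Q^\ast-BX_\xi)$ is convex, bounded and continuous on
$\overline\cD$, and strictly convex on $\cS$. It satisfies $g(\beta-\xi)=g(\xi)=g(\xi+\eta)$ for
$\eta\in\cL$, and $|\nabla g(\xi)|\to\infty$ as $\xi\in\cD$ tends to a point of $\partial\cD$.
\item For $\xi\in\cD$ the matrix $D_\xi=A_\xi-BX_\xi$ is stable,
$M_{\xi,t}=\int_0^t\e^{sD_\xi}B\e^{sD_\xi^\ast}\d s$ is positive for $t>0$, and
$M_{\xi,t}^{-1}\to X_\xi+\theta X_{\beta-\xi}\theta$ as $t\to\infty$. For $x\in\Gamma$ and Borel $f\ge0$,
\[
\EE_x\big[\e^{\langle\xi,\Phi(t)\rangle}f(x(t))\big]
=\e^{tg(\xi)-\frac12x\cdot X_\xi x}\;\EE\big[\e^{\frac12y\cdot X_\xi y}f(y)\big],
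\]
where $y$ is Gaussian with mean $\e^{tD_\xi}x$ and covariance $M_{\xi,t}$.
\end{enumerate}
\end{prop}

The initial and final points of a trajectory will be weighted by the concave maps
\[
P^-_\xi=X_\xi+M^{-1},\qquad P^+_\xi=\theta X_{\beta-\xi}\theta ,
\]
which satisfy
\begin{equation}\label{Pprop}
P^\pm_0=M^{-1},\qquad P^\pm_{\xi+\eta}=P^\pm_\xi\mp\teta\quad(\eta\in\cL).
\end{equation}
They define the convex sets
\[
\cD_\infty=\{\xi\in\cD\mid P^-_\xi>0,\ P^+_\xi>0\},\qquad
\cK=\{\xi\in\cD\mid P^-_\xi\ge0,\ P^+_\xi\ge0\}.
\]
By~\cite[Proposition~3.3]{DHP}, $t^{-1}\log\EE_\mu[\e^{\langle\xi,\Phi(t)\rangle}]$ tends to $g(\xi)$ on
$\cD_\infty$ and to $+\infty$ outside its closure. The Gärtner--Ellis candidate for the rate function
of $t^{-1}\Pi_V\Phi(t)$ is therefore
\begin{equation}\label{IV}
I_V(\varphi)=\sup_{\xi\in\cD_\infty\cap V}\big(\langle\xi,\varphi\rangle-g(\xi)\big),\qquad\varphi\in V .
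\end{equation}
We abbreviate $I=I_\Xi$ and $I_\perp=I_{\cL^\perp}$.

The rate function of~\cite{DHP} is the restriction of $I$ to $\cL^\perp$. It is a supremum over
$\Pi\cD_\infty$, whereas $I_\perp$ is a supremum over $\cD_\infty\cap\cL^\perp$. Theorem~3.5 of that paper
asserts a global LDP for $t^{-1}\Pi\Phi(t)$ with rate function $I$ under the condition
\begin{quote}
{\bf(R)} $\ \min\spec(P^-_\xi)+\min\spec(P^+_\xi)>0$ for all $\xi\in\overline\cS\setminus\cS$.
\end{quote}
The conjecture, made in the remark following that theorem, is that~{\bf(R)} can be dropped.

\section{Main results}\label{secResults}

\subsection{A global Fluctuation Theorem}

For $a,b\in\Gamma$ we introduce a convex function on $\cD$ and its Legendre transform,
\[
g_{a,b}(\xi)=g(\xi)-\tfrac12a\cdot X_\xi a-\tfrac12\theta b\cdot X_{\beta-\xi}\theta b,\qquad
\cJ(\varphi,a,b)=\sup_{\xi\in\cD}\big(\langle\xi,\varphi\rangle-g_{a,b}(\xi)\big).
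\]
Call an initial law $\nu$ {\sl admissible} if $t^{-1/2}x(0)$ satisfies under $\PP_\nu$ a global LDP with
a good rate function $c_\nu$. All Gaussian laws and all compactly supported laws are admissible, and
$c_\mu(a)=\frac12a\cdot M^{-1}a$.

\begin{theo}\label{thmLDP}
Assume Condition~{\bf(C)} and let $\nu$ be admissible. Under $\PP_\nu$ the family
\[
Z_t=\big(t^{-1}\Phi(t),\,t^{-1/2}x(0),\,t^{-1/2}x(t)\big)
\]
satisfies a global LDP with the good rate function $c_\nu(a)+\cJ(\varphi,a,b)$. The fluctuation relation
\begin{equation}\label{jointFR}
\cJ(-\varphi,\theta b,\theta a)=\cJ(\varphi,a,b)-\langle\beta,\varphi\rangle
\end{equation}
holds on all of\/ $\Xi\times\Gamma\times\Gamma$. In particular, under $\PP_\mu$, $t^{-1}\Phi(t)$ satisfies a
global LDP on $\Xi$ with the good rate function
\begin{equation}\label{Jdef}
J(\varphi)=\min_{a,b\in\Gamma}\ \sup_{\xi\in\cD}
\Big(\langle\xi,\varphi\rangle-g(\xi)+\tfrac12a\cdot P^-_\xi a+\tfrac12b\cdot P^+_\xi b\Big),
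\end{equation}
and for every subspace $V$, $t^{-1}\Pi_V\Phi(t)$ satisfies a global LDP on $V$ with the good rate function
$J_V(\varphi)=\min\{J(\psi)\mid\Pi_V\psi=\varphi\}$.
\end{theo}

We write $J_\perp=J_{\cL^\perp}$. Relation~\eqref{jointFR} is the large deviation counterpart of the finite
time symmetries of~\cite{Ja,FI}.

\subsection{Convexity of the rate function}

Exchanging the minimum and the supremum in~\eqref{Jdef} would produce $I$. To decide when this is
legitimate, define for $\xi\in\cD$ a linear map $T_\xi:\Sym(\Gamma)^2\to\Xi$ by
\[
T_\xi(U_-,U_+)=-\tfrac12\nabla_\xi\tr\big(U_-P^-_\xi+U_+P^+_\xi\big).
\]
We say that $(\xi,U_-,U_+)$ is a {\sl $V$-representation} of $\varphi\in V$ if
\[
\xi\in\cK\cap V,\qquad 0\le U_\pm\in\Sym(\Ker P^\pm_\xi),\qquad
\varphi=\Pi_V\big(\nabla g(\xi)+T_\xi(U_-,U_+)\big).
\]

\begin{prop}\label{propRep}
Let $V$ be a subspace of\/ $\Xi$ and $\varphi\in V$.
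\begin{enumerate}[(1)]
\item The vector $\varphi$ has a $V$-representation, and each of them satisfies
$I_V(\varphi)=\langle\xi,\varphi\rangle-g(\xi)$.
\item One has $J_V(\varphi)\ge I_V(\varphi)$. Given a $V$-representation $(\xi,U_-,U_+)$ of $\varphi$, equality
holds iff $\varphi$ has a $V$-representation $(\xi,U'_-,U'_+)$ in which $U'_-$ and $U'_+$ both have rank at
most one.
\item The function $I_V$ is the largest convex minorant of $J_V$.
\end{enumerate}
\end{prop}

In low dimension the rank condition is automatic.

\begin{theo}\label{thmConvex}
Assume Condition~{\bf(C)}.
\begin{enumerate}[(1)]
\item If $\dim V\le2$, then $J_V=I_V$. In particular $J=I$ if $n\le2$, and $J_\perp=I_\perp$ if $n\le3$.
\item If $n\le3$, then $J=I$ on $\cL^\perp$.
\end{enumerate}
\end{theo}

None of these bounds can be improved.

\begin{theo}\label{thmNonconvex}
\begin{enumerate}[(1)]
\item There is a network with $n=3$, satisfying~{\bf(C)} and $\cL=\R\one$, such that for every choice of the
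temperatures $J>I$ on a non-empty open set. In particular $J$ is not convex.
\item Let $n\ge4$ and let $\vartheta_1,\dots,\vartheta_n$ be temperatures which are not all equal. Take
$\cI=\pI$. There are frictions $\gamma_i$ and a non-empty open set of matrices $\kappa$ for which {\bf(C)}
holds, $\cL=\R\one$, and neither $J_\perp$ nor the restriction of $J$ to $\cL^\perp$ is convex.
\end{enumerate}
\end{theo}

\subsection{The universal fluctuation relation}

For $\varphi\in\cL^\perp$ let $g^\ast(\varphi)=\sup_{\xi\in\cS}(\langle\xi,\varphi\rangle-g(\xi))=\cJ(\varphi,0,0)$.
This is the cost of $\varphi$ in the absence of boundary effects. By~\eqref{jointFR}, $f=g^\ast$ satisfies the
universal FR
\begin{equation}\label{FR}
f(-\varphi)=f(\varphi)-\langle\beta,\varphi\rangle
\end{equation}
on $\cL^\perp$, and clearly $J_\perp\le J\le g^\ast$ there. By Proposition~\ref{propKnown}
and~\cite[Theorem~26.5]{Ro}, $g^\ast$ is differentiable and $\nabla g:\cS\to\cL^\perp$ is a bijection with
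inverse $\nabla g^\ast$.

\begin{theo}\label{thmBulk}
Assume Condition~{\bf(C)}.
\begin{enumerate}[(1)]
\item For $\xi\in\cS$ and $\varphi=\nabla g(\xi)$, one has $J_\perp(\varphi)=g^\ast(\varphi)$ iff $\xi\in\cK$.
\item With the same notation, $J(\varphi)=I(\varphi)=g^\ast(\varphi)$ if $\xi\in\Pi\cK$. If $\cL=\R\one$ and
$\xi\notin\Pi\cK$, then $J(\varphi)<g^\ast(\varphi)$. Under~{\bf(R)}, $J=I=g^\ast$ on $\cL^\perp$, so that $J$
satisfies~\eqref{FR} there.
\item Suppose that $\cL=\R\one$ and that $M^{-1}+\theta M^{-1}\theta$ has an eigenvalue smaller than
$\bar\beta=n^{-1}\sum_i\beta_i$. Then there is $\varphi\in\cL^\perp$ at which $J_\perp(\varphi)<I(\varphi)$ and
$J_\perp$ violates~\eqref{FR}.
\end{enumerate}
\end{theo}

\noindent{\bf Discussion.}
1. The matrices $U_\mp$ play the role of second moments of the rescaled initial and final points. The
Legendre transform allows any non-negative matrices. A trajectory, however, has only one initial point $a$ and
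one final point $b$, so it can only realize $aa^\ast$ and $bb^\ast$. This is the source of non-convexity.

2. The conjecture of~\cite{DHP} can be understood in three ways. Read literally, it says that $J_\perp=I$ on
$\cL^\perp$. This fails already for $n=2$, even under~{\bf(R)} (Section~\ref{secDimer}). If one keeps the
observable and corrects the function, it becomes $J_\perp=I_\perp$. If one keeps the function and considers
the events $\{t^{-1}\Phi(t)\approx\varphi\}$ with $\varphi\in\cL^\perp$, it becomes $J=I$ on $\cL^\perp$. By
Theorems~\ref{thmConvex} and~\ref{thmNonconvex}, each of the last two statements holds for all networks with
$n$ reservoirs iff $n\le3$.

3. Accordingly, the upper bounds of~\cite[Theorems~3.4 and~3.5]{DHP} should be read as bounds on
$\PP_\mu[t^{-1}\Phi(t)\in F]$ for $F\subset\cL^\perp$. In that form they follow from $J\ge I$. The lower bounds
stated there follow from $J_\perp\le J$ and Theorem~\ref{thmBulk}~(2). For the projection $\Pi\Phi(t)$, the
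necessary and sufficient condition for a global LDP with rate function $g^\ast$ is $\cS\subset\cK$. This issue
does not affect Proposition~\ref{propKnown}.

4. The networks of Theorem~\ref{thmNonconvex}~(2) meet the standing assumption of~\cite{DHP} that the entropy
production $-\langle\beta,\nabla g(0)\rangle$ is positive. Indeed $\Pi\beta\ne0$, $g(\Pi\beta)=g(0)$, and $g$ is
strictly convex on $\cS$.

\section{Examples}\label{secExamples}

In the networks of Sections~\ref{secTrimer}--\ref{secDimer} we take $\cI=\pI=\{1,\dots,n\}$. Then $\Ran Q$ is
the whole momentum space and~{\bf(C)} holds. If $\eta\in\cL$, then $\teta$ acts as $\eta$ on the momentum space,
where $\Omega^2$ acts as $-\kappa^\ast\kappa$. Hence $\eta$ commutes with $\kappa^\ast\kappa$. It follows that
$\cL=\R\one$ whenever the network is {\sl connected}, i.e., whenever the graph with edges
$\{i,j\}$, $(\kappa^\ast\kappa)_{ij}\ne0$, is connected.

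\subsection{Reversing the friction}

In any network, Proposition~\ref{propRep} becomes explicit at the vertices of the box $\overline{\cD_0}$. Given
$\Lambda\subset\pI$, set $\hat\gamma_i=\gamma_i$ for $i\in\Lambda$ and $\hat\gamma_i=-\gamma_i$ otherwise. With
$\xi=\sum_{i\in\Lambda}\beta_ie_i$, the matrix $\hat A=A_{\beta-\xi}$ is obtained from $A$ by replacing $\gamma$
with $\hat\gamma$. Let $W$ be its stable subspace. For $y\in W$ let $p(t)$ be the momentum component of
$\e^{t\hat A}y$, and define $\tau(y)\in\Xi$ by
\[
\tau_i(y)=\hat\gamma_i\int_0^\infty p_i(t)^2\,\d t .
\]
Neither $W$ nor the quadratic forms $\tau_i$ depend on the temperatures.

\begin{prop}\label{propVertex}
If $\hat A$ has no purely imaginary eigenvalue, then $\xi\in\cK$, $P^-_\xi>0$ and $\Ker P^+_\xi=\theta W$.
Moreover $T_\xi(0,bb^\ast)=\tau(\theta b)$ for all $b\in\theta W$.
\end{prop}

In particular, such a vertex is not in $\cD_\infty$ when $W\ne\{0\}$. The inclusion
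$\overline{\cD_0}\setminus\{\beta\}\subset\cD_\infty$ in~\cite[Proposition~3.3]{DHP}, which we do not use, must
be amended accordingly.

\subsection{A chain of three oscillators}\label{secTrimer}

Take $\Lambda=\{1\}$, so that $\xi=\beta_1e_1$, and
\[
\kappa^\ast\kappa=\begin{bmatrix}7&-2&-10\\-2&2&0\\-10&0&26\end{bmatrix},\qquad
\gamma=(3,2,2),\qquad\hat\gamma=(3,-2,-2).
\]
The leading minors of this matrix are $7$, $10$ and $60$, so it is positive. The characteristic polynomial of
$\hat A$ is
\[
\det(z^2+z\hat\gamma+\kappa^\ast\kappa)=(z^2+2z+2)(z^4-3z^3+31z^2-44z+30).
\]
Since $3\cdot31\cdot44>44^2+3^2\cdot30$, the Routh--Hurwitz criterion places the roots of the quartic in the open
right half-plane. Thus Proposition~\ref{propVertex} applies, and $W$ is the plane associated with the eigenvalues
$\lambda=-1+\ii$ and $\bar\lambda$. The kernel of $\lambda^2+\lambda\hat\gamma+\kappa^\ast\kappa$ is spanned by
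$v=(20,\,5+5\ii,\,7+\ii)$. We can therefore parametrize $W$ by $c\in\mathbb C$ so that
$p(t)=\Re(c\,\e^{\lambda t}v)$, which gives
\[
\tau_i=\frac{\hat\gamma_i}4\Big(|v_i|^2\,|c|^2-\Re(v_i^2)\Re(c^2/\lambda)+\Im(v_i^2)\Im(c^2/\lambda)\Big).
\]
The functions $|c|^2$, $\Re(c^2/\lambda)$, $\Im(c^2/\lambda)$ are a basis of the quadratic forms on $W$. The
vectors $(|v_i|^2,\Re v_i^2,\Im v_i^2)$ are
\[
(400,400,0),\qquad(50,0,50),\qquad(50,48,14),
\]
and they are linearly independent. Hence $\tau_1,\tau_2,\tau_3$ are also a basis, that is,
\begin{equation}\label{bij}
\Sym(\theta W)\ni U\longmapsto T_\xi(0,U)\in\R^3\quad\text{is a bijection.}
\end{equation}
Let $0\le U\in\Sym(\theta W)$ and $\varphi=\nabla g(\xi)+T_\xi(0,U)$. Since $P^-_\xi>0$, $(\xi,0,U)$ is the only
$\Xi$-representation of $\varphi$ with first entry $\xi$. By Proposition~\ref{propRep}, $J(\varphi)>I(\varphi)$
exactly when $U$ has rank two. The points $\varphi$ fill a solid elliptic cone. On its surface $J$ equals the
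affine function $\beta_1\varphi_1-g(\xi)$, and in its interior $J$ is strictly larger than this function. This
proves Theorem~\ref{thmNonconvex}~(1).

\subsection{Networks with four or more reservoirs}\label{secMany}

Let $n\ge4$ and label the reservoirs so that $\vartheta_4<\vartheta_1$. Add to the preceding chain $n-3$ isolated
oscillators with unit frequency and unit friction, and call $\kappa_0$ the resulting block diagonal matrix. We
show in Section~\ref{secProofMany} that {\sl every} connected network with these frictions and with $\kappa$ close
enough to $\kappa_0$ has the properties listed in Theorem~\ref{thmNonconvex}~(2).

\subsection{A pair of oscillators}\label{secDimer}

Let $n=2$, $\gamma=(1,1)$ and
$\kappa^\ast\kappa=\left[\begin{smallmatrix}3&-2\\-2&3\end{smallmatrix}\right]$. For $\hat\gamma=\pm(1,-1)$ the
polynomial $\det(z^2+z\hat\gamma+\kappa^\ast\kappa)=z^4+5z^2+5$ has purely imaginary roots. At the points
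$\xi=\beta_1e_1$ and $\xi=\beta_2e_2$ we have $C_\xi=0$, so these roots are eigenvalues of $K_\xi$. Both points
thus lie in $\overline{\cD_0}\setminus\cD$, and their projections are the two ends of the interval $\cS$. At both
points $0$ solves~\eqref{Ric}, so $X_\xi\ge0$ and $X_{\beta-\xi}\ge0$. Hence $P^-_\xi>0$ and $P^+_\xi\ge0$.
By~\eqref{Pprop}, the sum in~{\bf(R)} is invariant under translations along $\one$. Therefore {\bf(R)} holds for
all temperatures.

On the other hand $M=\vartheta_1M_1+\vartheta_2M_2$, where the $M_i$ do not depend on the temperatures. They are
positive, since the pair is controllable from either oscillator. If $\vartheta_1/\vartheta_2\ge4\|M_1^{-1}\|$, then
\[
\|M^{-1}+\theta M^{-1}\theta\|\le2\beta_1\|M_1^{-1}\|\le\beta_2/2<\bar\beta .
\]
By Theorem~\ref{thmBulk}, $J$ then satisfies the universal FR on all of $\cL^\perp$, while $J_\perp$ violates it
and differs from $I$. The mechanism is simple. A large initial energy is cheap when $\vartheta_1$ is large, and it
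can be dissipated unevenly into the two reservoirs. Such trajectories contribute to $\Phi_1-\Phi_2$, but they are
excluded if one requires $\Phi_1+\Phi_2=o(t)$.

\section{Proofs}\label{secProofs}

\subsection{Proof of Theorem~\ref{thmLDP}}

We need two lemmas. The first says that fixing the endpoints restores steepness.

\begin{lemm}\label{lemSteep}
Let $a,b\in\Gamma$.
\begin{enumerate}[(1)]
\item If $\xi_0\in\partial\cD$, then $\frac{\d}{\d s}g_{a,b}(s\xi_0)\to+\infty$ as $s\uparrow1$.
\item $\cJ(\varphi,a,b)$ is finite iff
\begin{equation}\label{balance}
\langle\eta,\varphi\rangle=\tfrac12b\cdot\teta b-\tfrac12a\cdot\teta a\qquad\text{for all }\eta\in\cL .
\end{equation}
In that case the supremum defining it is attained at some $\xi\in\cS$, and $\varphi=\nabla g_{a,b}(\xi)$.
\end{enumerate}
\end{lemm}
\noindent{\bf Proof. (1)} For $g$ this follows from Proposition~\ref{propKnown}~(3) and~\cite[Lemma~26.2]{Ro}. The
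function $s\mapsto(g_{a,b}-g)(s\xi_0)$ is convex, so on $[0,1[$ its derivative is bounded below by its value at $0$.

{\bf(2)} Put $f=g_{a,b}-\langle\cdot,\varphi\rangle$. For $\eta\in\cL$,
\[
f(\xi+\eta)=f(\xi)+\tfrac12b\cdot\teta b-\tfrac12a\cdot\teta a-\langle\eta,\varphi\rangle .
\]
If~\eqref{balance} fails, $f$ is unbounded below. If it holds, $f$ is invariant under $\cL$. The lower
semicontinuous hull of $f|_\cS$ agrees with $f$ on $\cS$ and attains its minimum at some point $\xi$ of the compact
set $\overline\cS$. Its value there is $\lim_{s\uparrow1}f(s\xi)$ \cite[Theorems~7.4 and~7.5]{Ro}. If $\xi$ were in
$\partial\cD$, Part~(1) would make $f(s\xi)$ strictly increasing near $s=1$, contradicting minimality. So
$\xi\in\cS$. It minimizes $f$ on the open set $\cD$, whence $\nabla f(\xi)=0$.\hfill$\square$

\medskip
Write $Z_t=(\varphi_t,a_t,b_t)$. For fixed $a,b\in\Gamma$ set
\[
E_{t,\delta}=\{|a_t-a|<\delta,\ |b_t-b|<\delta\},\qquad
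m_{t,\delta}(\xi)=\EE_\nu\big[\e^{\langle\xi,\Phi(t)\rangle};E_{t,\delta}\big].
\]

\begin{lemm}\label{lemLaplace}
Let $\xi\in\cD$. Then $\limsup_tt^{-1}\log m_{t,\delta}(\xi)<+\infty$ for every $\delta>0$, and
\[
\lim_{\delta\downarrow0}\liminf_{t\to\infty}\frac1t\log m_{t,\delta}(\xi)
=\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac1t\log m_{t,\delta}(\xi)=g_{a,b}(\xi)-c_\nu(a).
\]
\end{lemm}
\noindent{\bf Proof.} Let $\nu_t$ be the law of $a_t$. By Proposition~\ref{propKnown}~(4),
\[
m_{t,\delta}(\xi)=\det(2\pi M_{\xi,t}/t)^{-1/2}\int_{|a'-a|<\delta}\int_{|b'-b|<\delta}
\e^{tk_t(a',b')}\,\d b'\,\nu_t(\d a'),
\]
where
\[
k_t(a',b')=g(\xi)-\tfrac12a'\cdot X_\xi a'+\tfrac12b'\cdot X_\xi b'
-\tfrac12\big|M_{\xi,t}^{-1/2}(b'-\e^{tD_\xi}a')\big|^2 .
\]
The prefactor is $\e^{o(t)}$. Since $\e^{tD_\xi}\to0$ and $M_{\xi,t}^{-1}\to X_\xi+\theta X_{\beta-\xi}\theta$,
$k_t(a',b')$ converges to $g_{a',b'}(\xi)$ uniformly on bounded sets, and this limit is continuous in $(a',b')$.
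Finally, by the LDP for $\nu_t$, the upper and lower limits of $t^{-1}\log\nu_t(\{|a'-a|<\delta\})$ both tend to
$-c_\nu(a)$ as $\delta\downarrow0$.\hfill$\square$

\medskip
We now prove the theorem. Fix $z=(\varphi,a,b)$, and write $\ell(\xi)=g_{a,b}(\xi)-c_\nu(a)$ and
$F_{t,r}=\{\max_i|\varphi_{t,i}-\varphi_i|<r\}$. Let $|\xi|_1=\sum_i|\xi_i|$.

\medskip\noindent{\sl Local upper bound.} For $\xi\in\cD$,
\[
\PP_\nu[F_{t,\delta}\cap E_{t,\delta}]\le\e^{-t\langle\xi,\varphi\rangle+t\delta|\xi|_1}m_{t,\delta}(\xi).
\]
Applying Lemma~\ref{lemLaplace} and then optimizing over $\xi$, we get
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac1t\log\PP_\nu[F_{t,\delta}\cap E_{t,\delta}]\le-c_\nu(a)-\cJ(z).
\]

\noindent{\sl Local lower bound.} Suppose that $c_\nu(a)+\cJ(z)<\infty$, and let $\xi$ be given by
Lemma~\ref{lemSteep}~(2). Fix $r>0$. As $\nabla\ell(\xi)=\varphi$, there is $s>0$ such that $\xi\pm se_i\in\cD$ and
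$\ell(\xi\pm se_i)\le\ell(\xi)\pm s\varphi_i+sr/2$ for all $i$. Chebyshev's inequality gives
\[
\EE_\nu\big[\e^{\langle\xi,\Phi(t)\rangle};E_{t,\delta}\setminus F_{t,r}\big]
\le\sum_{i,\pm}\e^{-ts(r\pm\varphi_i)}\,m_{t,\delta}(\xi\pm se_i).
\]
By Lemma~\ref{lemLaplace}, for all small $\delta$ the exponential growth rate of the right-hand side is at most
$\ell(\xi)-sr/4$. Since $m_{t,\delta}$ increases with $\delta$, the same lemma gives
$\liminf_tt^{-1}\log m_{t,\delta}(\xi)\ge\ell(\xi)$ for every $\delta$. Hence, for small $\delta$ and large $t$,
\[
\PP_\nu[F_{t,r}\cap E_{t,\delta}]\ge\tfrac12\,\e^{-t\langle\xi,\varphi\rangle-tr|\xi|_1}\,m_{t,\delta}(\xi).
\]
If $O$ is a neighborhood of $z$, the event on the left implies $Z_t\in O$ once $r$ and $\delta$ are small. Letting
$r\downarrow0$, we obtain
\[
\liminf_{t\to\infty}\frac1t\log\PP_\nu[Z_t\in O]\ge\ell(\xi)-\langle\xi,\varphi\rangle=-c_\nu(a)-\cJ(z).
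\]
The two local bounds yield the weak LDP~\cite[Theorem~4.1.11]{DZ}.

\medskip\noindent{\sl Exponential tightness.} The family $a_t$ is exponentially tight because $c_\nu$ is good and
$\Gamma$ is finite dimensional. So is $b_t$, because $\e^{tA}$ is bounded and $x(t)-\e^{tA}x(0)$ is a centered
Gaussian vector with covariance at most $M$. Now take $a=b=0$ and $s>0$ such that $\pm se_i\in\cD$ for all $i$. For
$\rho,L>0$,
\[
\PP_\nu[\{\pm\varphi_{t,i}>L\}\cap E_{t,\rho}]\le\e^{-tsL}m_{t,\rho}(\pm se_i).
\]
By the first assertion of Lemma~\ref{lemLaplace}, choosing first $\rho$ and then $L$ large shows that $Z_t$ is
exponentially tight. The global LDP and the goodness of the rate function follow~\cite[Lemma~1.2.18]{DZ}.

The statements on $J$ and $J_V$ follow from the contraction principle. Finally,
$g_{\theta b,\theta a}(\beta-\xi)=g_{a,b}(\xi)$, and the change of variable $\xi\mapsto\beta-\xi$
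gives~\eqref{jointFR}.\hfill$\square$

\subsection{Proof of Proposition~\ref{propRep}}

We begin with two remarks on $\cK$. By concavity and~\eqref{Pprop}, $s\xi\in\cD_\infty$ whenever $\xi\in\cK$ and
$0\le s<1$. Thus $\overline\cK$ is the closure of the open convex set $\cD_\infty\ni0$, and the same inclusion holds
for $\xi\in\overline\cK$. So the supremum in~\eqref{IV} may be taken over $\overline\cK\cap V$.

Next, $\cK$ is bounded. The maps $P^\pm$ lie below their tangents at $0$, so $P^\pm_\xi\le c\,\Id$ on the bounded set
$\cS$ for some $c$. If $\xi\in\cS$, $\eta\in\cL$ and $\xi+\eta\in\cK$, then~\eqref{Pprop} gives $\|\teta\|\le c$. Each
$\eta_i$ is an eigenvalue of $\teta$, with eigenvector $Qe_i$, so $|\eta_i|\le c$.

\medskip{\bf(1)} The continuous function $\langle\cdot,\varphi\rangle-g$ attains its maximum over
$\overline\cK\cap V$ at some point $\xi$. Lemma~\ref{lemSteep}~(1), with $a=b=0$, excludes $\xi\in\partial\cD$. Hence
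$\xi\in\cK$, and $\xi$ maximizes a concave function on $\cD\cap V$ under the concave constraints $P^\pm\ge0$. These
hold strictly at $0$, which is Slater's condition. The Lagrange multiplier theorem~\cite[Section~8.3, Theorem~1]{Lu}
provides $U_\pm\ge0$ such that $\tr(U_\pm P^\pm_\xi)=0$ and $\xi$ maximizes
\[
G(\xi')=\langle\xi',\varphi\rangle-g(\xi')+\tfrac12\tr\big(U_-P^-_{\xi'}+U_+P^+_{\xi'}\big)
\]
over $\cD\cap V$. The first property means that $P^\pm_\xi U_\pm=0$. The second gives $\Pi_V\nabla G(\xi)=0$. So
$(\xi,U_-,U_+)$ is a $V$-representation of $\varphi$.

Conversely, for any $V$-representation, $\xi$ is a critical point of the associated concave function $G$ on
$\cD\cap V$. For $\xi'\in\cK\cap V$ we then have
\[
\langle\xi',\varphi\rangle-g(\xi')\le G(\xi')\le G(\xi)=\langle\xi,\varphi\rangle-g(\xi),
\]
so the last expression equals $I_V(\varphi)$.

\medskip{\bf(2)} For $\psi\in\Xi$ with $\Pi_V\psi=\varphi$ and $a,b\in\Gamma$, consider the concave function
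\[
H(\xi')=\langle\xi',\psi\rangle-g(\xi')+\tfrac12a\cdot P^-_{\xi'}a+\tfrac12b\cdot P^+_{\xi'}b
\]
on $\cD$. By Theorem~\ref{thmLDP}, $J_V(\varphi)$ is the minimum of $\sup_\cD H$ over all such $(\psi,a,b)$. Since
$\xi\in\cK\cap V$,
\[
\sup_\cD H\ge H(\xi)=I_V(\varphi)+\tfrac12a\cdot P^-_\xi a+\tfrac12b\cdot P^+_\xi b\ge I_V(\varphi).
\]
The first inequality is an equality iff $\nabla H(\xi)=0$, i.e., iff $\psi=\nabla g(\xi)+T_\xi(aa^\ast,bb^\ast)$. The
second is an equality iff $a\in\Ker P^-_\xi$ and $b\in\Ker P^+_\xi$. Hence $J_V(\varphi)=I_V(\varphi)$ iff $\varphi$ has
a $V$-representation of the form $(\xi,aa^\ast,bb^\ast)$.

\medskip{\bf(3)} The function $I_V$ is a convex minorant of $J_V$. Given a $V$-representation of $\varphi$, use the
spectral theorem to write
\[
(U_-,U_+)=\frac1m\sum_{k=1}^m(a_ka_k^\ast,b_kb_k^\ast),\qquad a_k\in\Ker P^-_\xi,\quad b_k\in\Ker P^+_\xi,
\]
with $m=\dim\Gamma$; some of these vectors may vanish. Then $\varphi$ is the mean of the points
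$\varphi_k=\Pi_V(\nabla g(\xi)+T_\xi(a_ka_k^\ast,b_kb_k^\ast))$. By~(1) and~(2),
$J_V(\varphi_k)=\langle\xi,\varphi_k\rangle-g(\xi)$, and the mean of these numbers is $I_V(\varphi)$. So no convex
minorant of $J_V$ exceeds $I_V$ at $\varphi$.\hfill$\square$

\medskip
We record two properties of $T_\xi$ for later use. By~\eqref{Pprop} and the invariance of $g$ along $\one$,
\begin{equation}\label{trace}
\big\langle\one,\nabla g(\xi)+T_\xi(U_-,U_+)\big\rangle=\tfrac12(\tr U_+-\tr U_-).
\end{equation}
Concavity gives $M^{-1}=P^\pm_0\le P^\pm_\xi-\frac{\d}{\d s}P^\pm_{s\xi}\big|_{s=1}$. Hence, if
$0\le U_\pm\in\Sym(\Ker P^\pm_\xi)$,
\begin{equation}\label{coercive}
\langle\xi,T_\xi(U_-,U_+)\rangle\ge\tfrac12\tr\big(M^{-1}(U_-+U_+)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thmConvex}}

Choose a $V$-representation $(\xi,U_-,U_+)$ of $\varphi$ for which the sum of the ranks $r_\pm$ of $U_\pm$ is minimal.
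As in~\cite{Ba,Pa}, we claim that
\begin{equation}\label{rank}
\tfrac12r_-(r_-+1)+\tfrac12r_+(r_++1)\le\dim V .
\end{equation}
The left-hand side is the dimension of $\Sym(\Ran U_-)\times\Sym(\Ran U_+)$. If~\eqref{rank} failed, this space would
contain a non-zero pair $(\Delta_-,\Delta_+)$ annihilated by $\Pi_VT_\xi$. The real $s$ for which both
$U_\pm+s\Delta_\pm$ are non-negative form a closed interval which contains $0$ and is not $\R$. At a finite end of this
interval we obtain a $V$-representation of $\varphi$ in which neither rank has increased and one has dropped. This
contradicts minimality.

{\bf(1)} If $\dim V\le2$, then~\eqref{rank} forces $r_\pm\le1$, and Proposition~\ref{propRep}~(2) applies. For the last
assertion, note that $\dim\cL^\perp\le n-1$.

{\bf(2)} Take $V=\Xi$ and $\varphi\in\cL^\perp$. By~\eqref{trace}, $\tr U_-=\tr U_+$, so the ranks are both zero or both
positive. If one of them were at least $2$, the left-hand side of~\eqref{rank} would be at least $4>n$. So again
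$r_\pm\le1$.\hfill$\square$

\subsection{Proof of Proposition~\ref{propVertex}}

Let $\zeta=\beta-\xi$. Since $C_\zeta=0$, the matrix $K_\zeta$ is block triangular and has no purely imaginary eigenvalue.
As $\zeta\in\overline{\cD_0}\subset\overline\cD$, the definition of $\cD$ gives $\zeta\in\cD$, and thus $\xi\in\cD$. The
zero matrix solves~\eqref{Ric} at $\xi$ and at $\zeta$, so $X_\xi\ge0$ and $X:=X_\zeta\ge0$ by maximality. Hence
$P^-_\xi>0$ and $P^+_\xi=\theta X\theta\ge0$.

We show that $\Ker X=W$, using $X\hat A+\hat A^\ast X=XBX$. For $y\in W$ and $y(t)=\e^{t\hat A}y$, the non-negative function
$y(t)\cdot Xy(t)$ is non-decreasing and tends to $0$. It therefore vanishes, and $Xy=0$. Conversely, $Xy=0$ implies
$X\hat Ay=0$. So $\Ker X$ is invariant under $\hat A$, which coincides on it with the stable matrix $D_\zeta$. Thus
$\Ker X\subset W$.

Let $X'$ be the derivative of $X_\zeta$ in the direction $\eta\in\Xi$. Differentiate~\eqref{Ric} and evaluate the resulting
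quadratic form at $y(t)\in\Ker X$. All terms containing $X$ drop out, leaving
\[
\frac{\d}{\d t}\,y(t)\cdot X'y(t)=-y(t)\cdot Q\eta(\beta-2\zeta)Q^\ast y(t)=-2\sum_i\eta_i\hat\gamma_i\,p_i(t)^2 .
\]
Integration gives $\frac12y\cdot X'y=\langle\eta,\tau(y)\rangle$. The derivative of $P^+_\xi$ in the direction $\eta$ is
$-\theta X'\theta$. Hence $\langle\eta,T_\xi(0,bb^\ast)\rangle=\langle\eta,\tau(\theta b)\rangle$ for
$b\in\theta W$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thmNonconvex}}\label{secProofMany}

Part~(1) was proved in Section~\ref{secTrimer}. For Part~(2) we use the networks of Section~\ref{secMany}. The matrices
$\kappa$ which define connected networks form an open set whose closure contains $\kappa_0$. It is therefore enough to
consider an arbitrary sequence $\kappa_k\to\kappa_0$ of such matrices and to prove both assertions for large $k$. Along this
sequence $\cL=\R\one$, and $\Pi$ is the fixed projection on $\one^\perp$.

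\medskip\noindent{\sl Step 1: the decoupled network.} For $\kappa=\kappa_0$ everything splits along
$\Gamma=\Gamma'\oplus\Gamma_4\oplus\dots\oplus\Gamma_n$, where $\Gamma'$ is the phase space of the chain and $\Gamma_j$ that of
the $j$-th oscillator. For $j\ge4$ we have $e_j\in\cL$. On $\Gamma'$, $P^\pm_\xi$ is the corresponding matrix of the chain at
$(\xi_1,\xi_2,\xi_3)$. On $\Gamma_j$ it is the scalar $\beta_j\mp\xi_j$.

Fix $s<0$ and put $\xi^s=\beta_1e_1+se_4\in\cD$. Then $P^+_{\xi^s}\ge0$, and its kernel is the plane
$N=\theta W\subset\Gamma'$ of Section~\ref{secTrimer}. The matrix $P^-_{\xi^s}$ equals $\beta_4+s$ on $\Gamma_4$ and is positive
on $\Gamma_4^\perp$. By~\eqref{bij},
\begin{equation}\label{Tzero}
\begin{gathered}
U\mapsto T_{\xi^s}(0,U)\ \text{ maps }\Sym(N)\text{ bijectively onto }\R^3\times\{0\},\\
T_{\xi^s}(aa^\ast,0)=-\tfrac12|a|^2e_4\quad\text{for }a\in\Gamma_4 .
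\end{gathered}
\end{equation}

\noindent{\sl Step 2: the two-dimensional kernel persists.} For $(\kappa,\xi)$ near $(\kappa_0,\xi^s)$, none of the matrices
$K_{r\xi}$, $0\le r\le1$, has a purely imaginary eigenvalue. So $\xi$ lies in the set $\cD$ of the network $\kappa$. The
linearization of~\eqref{Ric} at $X_\xi$ is $H\mapsto-HD_\xi-D_\xi^\ast H$, which is invertible since $D_\xi$ is stable.
Moreover, \eqref{Ric} has at most one solution for which $A_\xi-BX$ is stable, because the difference $H$ of two such solutions
satisfies $HD_1+D_2^\ast H=0$ with $D_1,D_2$ stable. By the implicit function theorem, $X_\xi$ is jointly smooth in
$(\kappa,\xi)$. The same holds for $X_{\beta-\xi}$ and $M$, hence for $P^\pm_\xi$ and $T_\xi$.

Write $P^+_\xi$ in blocks $P_{ij}$ with respect to $N\oplus N^\perp$. Near $(\kappa_0,\xi^s)$ we have $P_{22}>0$, and we set
\[
Y(\kappa,\xi)=P_{11}-P_{12}P_{22}^{-1}P_{21}\in\Sym(N).
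\]
Where $Y$ vanishes, $P^+_\xi\ge0$ and $\Ker P^+_\xi$ is the graph of $-P_{22}^{-1}P_{21}$ over $N$. At $(\kappa_0,\xi^s)$ the
blocks $P_{11},P_{12},P_{21}$ vanish, so $Y=0$ and $Y$ has the same differential as $P_{11}$. Its partial differential in
$(\xi_1,\xi_2,\xi_3)$ is thus $-2$ times the adjoint of the bijection in~\eqref{Tzero}, and is invertible. The implicit function
theorem yields a continuous map $\xi(\kappa,u)$, defined near $(\kappa_0,s)$, such that
\[
Y(\kappa,\xi(\kappa,u))=0,\qquad\xi_4(\kappa,u)=u,\qquad\xi_j(\kappa,u)=0\ \ (j>4),\qquad\xi(\kappa_0,u)=\xi^u .
\]
Given any sequence $u_k\to s$, put $\xi_k=\xi(\kappa_k,u_k)$. Let $g_k$ be the function $g$ of the network $\kappa_k$, and let
$P^\pm_k$, $T_k$ be the objects attached to this network at $\xi_k$. Then $\xi_k\to\xi^s$, $P^\pm_k\to P^\pm_{\xi^s}$ and
$T_k\to T_{\xi^s}$. Moreover $P^+_k\ge0$, and $N_k=\Ker P^+_k$ is a plane. The orthogonal projection $U_k$ on $N_k$ converges to
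the orthogonal projection $U$ on $N$.

\medskip\noindent{\sl Step 3: $J_\perp$ is not convex.} Take $s=-\beta_1$. Since $\langle\one,\xi(\kappa_0,u)\rangle=u-s$, the
intermediate value theorem provides $u_k\to s$ with $\xi_k\in\one^\perp$ for large $k$. As $\beta_4>\beta_1$, we have
$P^-_{\xi^s}>0$, hence $P^-_k>0$ for large $k$. Because $n\ge4$, $\Pi$ is injective on $\R^3\times\{0\}$. By~\eqref{Tzero} and
continuity, $\Pi T_k(0,\cdot)$ is injective on $\Sym(N_k)$ for large $k$. Consequently $(\xi_k,0,U_k)$ is the only
$\cL^\perp$-representation of
\[
\varphi_k=\Pi\big(\nabla g_k(\xi_k)+T_k(0,U_k)\big)
\]
with first entry $\xi_k$. Since $U_k$ has rank two, Proposition~\ref{propRep} shows that $J_\perp(\varphi_k)>I_\perp(\varphi_k)$ and
that $J_\perp$ is not convex.

\medskip\noindent{\sl Step 4: $J$ is not convex on $\cL^\perp$.} Now take $s=-\beta_4$. For $\kappa=\kappa_0$ and $u$ near $s$ we have
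$\min\spec(P^-_{\xi^u})=u-s$. So we can choose $u_k\to s$ with $\min\spec(P^-_k)=0$ for large $k$. Pick $a_k\in\Ker P^-_k$ with
$|a_k|^2=2$, and an orthogonal basis $f_{k,1},f_{k,2}$ of $N_k$ with $|f_{k,j}|^2=2$. Define
\[
\varphi_{k,j}=\nabla g_k(\xi_k)+T_k(a_ka_k^\ast,f_{k,j}f_{k,j}^\ast),\qquad
\varphi_k=\tfrac12(\varphi_{k,1}+\varphi_{k,2})=\nabla g_k(\xi_k)+T_k(a_ka_k^\ast,U_k).
\]
These three points lie in $\cL^\perp$ by~\eqref{trace}. By Proposition~\ref{propRep} with $V=\Xi$, at each of them $I$ equals the
affine function $\langle\xi_k,\cdot\rangle-g_k(\xi_k)$, and $J(\varphi_{k,j})=I(\varphi_{k,j})$. It remains to show that
$J(\varphi_k)>I(\varphi_k)$ for large $k$.

If this fails, then along a subsequence there are $c_k\in\Ker P^-_k$ and $b_k\in N_k$ with
\[
T_k(c_kc_k^\ast,b_kb_k^\ast)=T_k(a_ka_k^\ast,U_k).
\]
The right-hand side is bounded, so $c_k$ and $b_k$ are bounded by~\eqref{coercive}. Along a further subsequence,
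$(a_k,c_k,b_k)\to(a,c,b)$, with $a,c\in\Ker P^-_{\xi^s}=\Gamma_4$ and $b\in N$. In the limit
$T_{\xi^s}(cc^\ast,bb^\ast)=T_{\xi^s}(aa^\ast,U)$. Comparing the first three components and using~\eqref{Tzero}, we get $bb^\ast=U$.
This is impossible, since $U$ has rank two.\hfill$\square$

\subsection{Proof of Theorem~\ref{thmBulk}}

{\bf(1)--(2)} Note that $g^\ast(\varphi)=\langle\xi,\varphi\rangle-g(\xi)$. If $\xi\in\cK$, then $(\xi,0,0)$ is an
$\cL^\perp$-representation of $\varphi$. If $\xi+\eta\in\cK$ for some $\eta\in\cL$, then $(\xi+\eta,0,0)$ is a
$\Xi$-representation of $\varphi$. Proposition~\ref{propRep} gives the asserted equalities in both cases.

For the converse statements, let $h(\xi')=\frac12a\cdot P^-_{\xi'}a+\frac12b\cdot P^+_{\xi'}b$, and suppose that $a,b$ are such that
$h(\xi)<0$. Let $\psi$ be the vector of $\cL$ for which $(\psi,a,b)$ satisfies~\eqref{balance}, and put $v=\Pi\nabla h(\xi)$. Take the
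endpoints $(\sqrt s\,a,\sqrt s\,b)$ in~\eqref{Jdef}. By Lemma~\ref{lemSteep}~(2), the concavity of $h$, and $\nabla g^\ast(\varphi)=\xi$,
\begin{align*}
J(\varphi+s\psi)&\le\sup_{\xi'\in\cS}\big(\langle\xi',\varphi\rangle-g(\xi')+sh(\xi')\big)\\
&\le g^\ast(\varphi+sv)-s\langle\xi,v\rangle+sh(\xi)=g^\ast(\varphi)+sh(\xi)+o(s).
\end{align*}
So $J_\perp(\varphi)\le J(\varphi+s\psi)<g^\ast(\varphi)$ for small $s>0$. Such $a,b$ exist whenever $\xi\notin\cK$, which
completes the proof of~(1).

Set $\sigma(\xi)=\min\spec(P^-_\xi)+\min\spec(P^+_\xi)$. By~\eqref{Pprop}, the line $\xi+\R\one$ meets $\cK$ iff $\sigma(\xi)\ge0$. If
$\cL=\R\one$ and $\xi\notin\Pi\cK$, we can therefore achieve $h(\xi)<0$ with unit vectors $a,b$. Then $\psi=0$ and
$J(\varphi)<g^\ast(\varphi)$. Finally, $\sigma$ is concave on the compact convex set $\overline\cS$ and $\sigma(0)>0$. So {\bf(R)} implies
$\sigma>0$ on $\cS$, and thus $\cS\subset\Pi\cK$.

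\medskip{\bf(3)} The point $\xi_0=\Pi\beta=\beta-\bar\beta\one$ belongs to $\cD$, and
$P^-_{\xi_0}=M^{-1}+\theta M^{-1}\theta-\bar\beta\,\Id$ has a negative eigenvalue. So $\xi_0$ is not in the compact convex set
$\overline\cK\cap\cL^\perp$, and there is $\psi\in\cL^\perp$ such that $\langle\xi,\psi\rangle\le\langle\xi_0,\psi\rangle-1$ for all $\xi$
in this set. Since $g$ is bounded, $I_\perp(s\psi)<\langle\beta,s\psi\rangle$ for large $s$. By Proposition~\ref{propRep}~(3), the linear
function $\langle\beta,\cdot\rangle$ is then not a minorant of $J_\perp$. Hence
\[
J_\perp(\varphi)<\langle\beta,\varphi\rangle\qquad\text{for some }\varphi\in\cL^\perp .
\]
As $J_\perp(-\varphi)\ge0$, this is incompatible with~\eqref{FR}. On the other hand $\beta\in\cK$ and $g(\beta)=0$, so
$I(\varphi)\ge\langle\beta,\varphi\rangle>J_\perp(\varphi)$.\hfill$\square$

\begin{thebibliography}{CJPS}\small

\bibitem[Ba]{Ba} A.~I. Barvinok: Problems of distance geometry and convex properties of quadratic maps.
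Discrete Comput. Geom. {\bf13}, 189--202 (1995).

\bibitem[BGR]{BGR} B. Bercu, F. Gamboa and A. Rouault: Large deviations for quadratic forms of stationary Gaussian
processes. Stochastic Process. Appl. {\bf71}, 75--90 (1997).

\bibitem[BR]{BR} B. Bercu and A. Richou: Large deviations and concentration inequalities for the Ornstein--Uhlenbeck
process without tears. arXiv:1602.02092.

\bibitem[BD]{BD} W. Bryc and A. Dembo: Large deviations for quadratic functionals of Gaussian processes.
J. Theoret. Probab. {\bf10}, 307--332 (1997).

\bibitem[CJPS]{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan: What is a Fluctuation Theorem?
arXiv:2602.11768.

\bibitem[DHP]{DHP} M. Damak, M. Hammami and C.-A. Pillet: A detailed fluctuation theorem for heat fluxes in harmonic
networks out of thermal equilibrium. J. Stat. Phys. {\bf180} (2020); arXiv:1905.03536.

\bibitem[DZ]{DZ} A. Dembo and O. Zeitouni: {\sl Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

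\bibitem[Fa]{Fa} J. Farago: Injected power fluctuations in Langevin equation. J. Stat. Phys. {\bf107}, 781--803 (2002).

\bibitem[FI]{FI} H.~C. Fogedby and A. Imparato: Heat fluctuations and fluctuation theorems in the case of multiple
reservoirs. arXiv:1408.0537.

\bibitem[GC]{GC} G. Gallavotti and E.~G.~D. Cohen: Dynamical ensembles in stationary states.
J. Stat. Phys. {\bf80}, 931--970 (1995).

\bibitem[Ge]{Ge} H. Ge: A full large-deviation principle for entropy production of diffusion processes on $\R^d$.
arXiv:2612.06970.

\bibitem[JPS]{JPS} V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan: Entropic fluctuations in thermally driven harmonic
networks. J. Stat. Phys. {\bf166}, 926--1015 (2017).

\bibitem[Ja]{Ja} C. Jarzynski: Hamiltonian derivation of a detailed fluctuation theorem.
J. Stat. Phys. {\bf98}, 77--102 (2000).

\bibitem[KLL]{KLL} M.~J. Karling, A.~O. Lopes and S.~R.~C. Lopes: Explicit bivariate rate functions for large deviations
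in AR(1) and MA(1) processes with Gaussian innovations. arXiv:2102.09637.

\bibitem[Lu]{Lu} D.~G. Luenberger: {\sl Optimization by Vector Space Methods}. Wiley, 1969.

\bibitem[MNP]{MNP} M. Maïda, J. Najim and S. Péché: Large deviations for weighted empirical mean with outliers.
Stochastic Process. Appl. {\bf117} (2007); arXiv:math/0605491.

\bibitem[Pa]{Pa} G. Pataki: On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal
eigenvalues. Math. Oper. Res. {\bf23}, 339--358 (1998).

\bibitem[Ro]{Ro} R.~T. Rockafellar: {\sl Convex Analysis}. Princeton University Press, 1970.

\bibitem[Vi]{Vi} P. Visco: Work fluctuations for a Brownian particle between two thermostats.
J. Stat. Mech. P06006 (2006).

\bibitem[ZS]{ZS} M. Zamparo and M. Semeraro: Large deviations for quadratic functionals of stable Gauss--Markov chains
and entropy production. J. Math. Phys. {\bf64} (2023); arXiv:2204.08059.

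\bibitem[ZC]{ZC} R. van Zon and E.~G.~D. Cohen: Extension of the fluctuation theorem.
Phys. Rev. Lett. {\bf91}, 110601 (2003).

\end{thebibliography}
\end{document}
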